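\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{dfn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{sugitani}{Sugitani's Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\zz}[1]{\mathbb{#1}}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Spatial Epidemics and $L^2$ Local Times]{Spatial Epidemics and
Square-Integrable Local Times in Dimensions 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lalley and Zheng proved that critical spatial \emph{SIR} epidemics in
dimensions two and three converge, after rescaling, to super-Brownian
motion or, at a threshold size of the initial infection, to a
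Dawson-Watanabe process killed at the rate of its own local time. We give
a short proof of this theorem. The cumulative killing is asymptotically
half the square of the occupation density, so the densities need only
converge in $L^2$, and this follows from a second moment bound on their
Fourier transforms. The original hypothesis on the Green potentials of the
discrete initial configurations turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spatial \emph{SIR} epidemics}
A critical epidemic behaves like a branching process until it has used up
enough susceptible individuals to slow its own growth. This threshold was
described for mean-field models by \cite{Aldous97} and \cite{ML98}, for a
one-dimensional lattice model by \cite{Lalley09}, and in dimensions two and
three by \cite{LZ10}. The purpose of this article is to give a simpler
proof of the last of these results.

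Let $d=2$ or $3$, and place a village of $N$ individuals at each site of
$\zz{Z}^d$. Time is discrete. An individual who is infected at time $n$
transmits the disease with probability
\[
   p=\frac{1}{(2d+1)N}
\]
to each susceptible individual within distance $1$, all transmissions being
independent. From time $n+1$ on, that individual is recovered and immune.
Write $I_n(x)$ for the number infected at site $x$ and time $n$. The initial
configuration $I_0=\mu^N$ is finite and nonrandom, and everyone else is
initially susceptible. The number recovered is therefore
\[
   R_n(x)=\sum_{i<n}I_i(x).
\]
Denote by $P$ the symmetric operator
$Pf(x)=(2d+1)^{-1}\sum_{|e|\le 1}f(x+e)$ on $\zz{Z}^d$. The associated random
walk has variance $\sigma^2=2/(2d+1)$ in each coordinate.

\subsection{Branching envelope}\label{ssec:envelope}
The epidemic is dominated by a branching random walk $B_n$ with
$B_0=\mu^N$. Each particle of $B_n$ tosses a $p$-coin for every individual
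within distance $1$, susceptible or not, and each success places a particle
of $B_{n+1}$ at the site of that individual. Identify the infected
individuals with some of the particles, and let them use the same coins. By
induction, $I_n\le B_n$ for all $n$. Let $\cG_n$ be the $\sigma$-field
generated by this construction up to time $n$.

\subsection{Dawson-Watanabe processes and local times}\label{ssec:dw}
Let $M_F$ be the space of finite measures on $\zz{R}^d$ with the weak
topology. As test functions we use the class $\cD$ of sums of a constant and
a function in $C_c^2(\zz{R}^d)$. \emph{Super-Brownian motion} started at
$\mu\in M_F$ is the continuous $M_F$-valued process, unique in law, such that
for each $\psi\in\cD$
\begin{equation}\label{eq:sbm}
  M^0_t(\psi):=\ip{X_t,\psi}-\ip{\mu,\psi}
     -\frac{\sigma^2}{2}\int_0^t\ip{X_s,\Delta\psi}\,ds
\end{equation}
is a continuous local martingale, null at $0$, with quadratic variation
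$\int_0^t\ip{X_s,\psi^2}\,ds$; see \cite{Perkins02}, \S II.5. Denote its law
by $\zz{P}_\mu$. If $\mu$ has compact support, then almost surely the supports
of $X_t$, $t\le T$, lie in a bounded set (\cite{Iscoe88}). We also need the
following result of \cite{Sugitani89}, in which
$q_t(x)=\int_0^t(2\pi s)^{-d/2}e^{-|x|^2/2s}\,ds$.

\begin{sugitani}
Let $d=2$ or $3$, and suppose that
\begin{equation}\label{eq:sugitani}
  (q_t*\mu)(x)\ \text{ is jointly continuous on }[0,\infty)\times\zz{R}^d.
\end{equation}
Then, $\zz{P}_\mu$-almost surely, the occupation measures $\int_0^tX_s\,ds$
have densities that are jointly continuous on $[0,\infty)\times\zz{R}^d$.
\end{sugitani}

For an arbitrary continuous path $X$, define the \emph{local time density}
\begin{equation}\label{eq:L}
  L_t(x)=\limsup_{j\to\infty}\frac{1}{\operatorname{vol}D_j(x)}
         \int_0^tX_s(D_j(x))\,ds,
\end{equation}
where $D_j(x)$ is the ball of radius $1/j$ about $x$. This is a predictable
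functional of the path, and it equals the continuous occupation density
whenever there is one.

\begin{dfn}\label{dfn:killed}
Let $\gamma\ge0$. A continuous $M_F$-valued process $X$ with $X_0=\mu$ is a
\emph{Dawson-Watanabe process with killing rate $\gamma L$} if $L$ is almost
surely bounded on $[0,T]\times\zz{R}^d$ for each $T$, and for each
$\psi\in\cD$
\[
  M_t(\psi):=M^0_t(\psi)+\gamma\int_0^t\ip{X_s,L_s\psi}\,ds
\]
is a continuous local martingale with quadratic variation
$\int_0^t\ip{X_s,\psi^2}\,ds$.
\end{dfn}

Suppose that $\mu$ has compact support and satisfies \eqref{eq:sugitani}.
Then such a process is unique in law, and $L_t(x)$ is its jointly continuous
occupation density. This is known, and the short proof is included as
Lemma~\ref{lemma:unique}.

\subsection{Scaling limit of the epidemic}
The Feller-Watanabe scaling $\cF_k$ is defined by
$\ip{\cF_k\nu,\psi}=k^{-1}\sum_x\nu(x)\psi(x/\sqrt k)$. Given $\alpha>0$, put
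\[
  k=N^\alpha,\qquad X^N_t=\cF_kI_{[kt]},\qquad Z^N_t=\cF_kB_{[kt]}.
\]

\begin{thm}\label{thm:SIR}
Let $d=2$ or $3$ and $0<\alpha\le 1/(3-d/2)$. Suppose that $\cF_k\mu^N$
converges in $M_F$ to a compactly supported measure $\mu$ satisfying
\eqref{eq:sugitani}. Then $X^N\Rightarrow X$ in $D([0,\infty);M_F)$, where $X$
is the Dawson-Watanabe process with $X_0=\mu$, variance parameter $\sigma^2$,
and killing rate
\begin{itemize}
\item[(i)] $0$, if $\alpha<1/(3-d/2)$;
\item[(ii)] $L_t(x)$, its own local time density, if $\alpha=1/(3-d/2)$.
\end{itemize}
\end{thm}

The proof occupies \S\ref{sec:lt} and \S\ref{sec:proof}.

\begin{remark}
Theorem~\ref{thm:SIR} contains the main result, Theorem~2, of
\cite{LZ10}.\footnote{Numbering refers to the arXiv version. We have
corrected evident misprints there in the definition of $\cF_k$ and in the
coefficient of the Laplacian.} Besides \eqref{eq:sugitani}, that result
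assumes that the rescaled Green potentials of the $\mu^N$ converge uniformly.
This is a real restriction. For instance, when $d=3$ one may put
$[k^{3/4}]$ infected individuals at the origin without changing $\mu$, and the
rescaled potentials are then unbounded.
\end{remark}

\begin{remark}
The proof in \cite{LZ10} first establishes the uniform convergence of
branching random walk local times, conjectured by \cite{Adler93}, by
estimating cumulants of all orders. It then couples the epidemic to a
modified one and passes to the limit in a likelihood ratio. None of these
steps is used here; in particular, we neither need nor reprove the uniform
convergence of local times. Our argument rests on the identity
\begin{equation}\label{eq:square}
  \int_0^t\ip{X_s,L_s\psi}\,ds=\frac12\int\psi(x)L_t(x)^2\,dx .
\end{equation}
The left side pairs a singular measure with a function, and so appears to
call for uniform control of the function. The right side is continuous in the
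$L^2$ norm.
\end{remark}

\begin{remark}
The ingredients have precedents. Identity \eqref{eq:square} is the chain
rule, and is the spatial form of the parabolic drift in \cite{Aldous97} and
\cite{ML98}; compare also the extinction arguments of \cite{LPZ14}.
Martingale problems were used to find limits of contact processes by
\cite{MT95} and \cite{DP99}, and of \emph{SIR} epidemics in $d\ge4$ by
\cite{Hong23}. The Fourier method for occupation densities is classical
(\cite{GH80}), and \cite{BMJ06} applied it to embedded trees in one
dimension. \cite{Hong21} bounded branching random walk local times by means of
a discrete Tanaka formula, a relative of \eqref{eq:summed} below. The version
\eqref{eq:L} of the local time, its domination by that of super-Brownian
motion, and the uniqueness argument follow \S2.1 of \cite{LPZ14}, which builds
on \cite{Dawson78} and \cite{MT11}. What we add is the use of
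\eqref{eq:square} on the lattice, together with $L^2$ compactness, to obtain
the scaling limit.
\end{remark}

\subsection{Notational conventions}
A time horizon $T$ is fixed but arbitrary. The symbols $\max_n$ and $\sup_t$
refer to $n\le kT$ and $t\le T$, and a process is $o_P(1)$ if its supremum
norm on $[0,T]$ tends to $0$ in probability. Constants $c,C>0$ do not depend
on $N$, which is taken large. Norms $\|\cdot\|_r$ are with respect to counting
measure on $\zz{Z}^d$ or Lebesgue measure on $\zz{R}^d$. For $\psi\in\cD$ and
$x\in\zz{Z}^d$ we write $\psi_k(x)=\psi(x/\sqrt k)$. Note that
\[
  \|\mu^N\|_1\le Ck,\qquad N\ge k^{3/2},\qquad
  \gamma_N:=k^{3-d/2}/N\longrightarrow\gamma,
\]
where $\gamma=0$ in case (i) and $\gamma=1$ in case (ii).

A sequence of processes is \emph{$C$-tight} if it is tight in the Skorokhod
topology and its limit points have continuous paths. We use Jakubowski's
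criterion (\cite{Perkins02}, Theorem II.4.1): $M_F$-valued processes $Y^N$ are
$C$-tight if $\ip{Y^N,\psi}$ is $C$-tight for every $\psi\in\cD$ and, for all
$T,\delta>0$,
\begin{equation}\label{eq:contain}
  \lim_{r\to\infty}\sup_N\Pr\Big(\sup_tY^N_t\{|x|\ge r\}>\delta\Big)=0 .
\end{equation}

\section{Local time for the epidemic in $d=2,3$}\label{sec:lt}

\subsection{Moment estimates}
Set $\lambda_n=PI_n$. Given $\cG_n$, the variables $I_{n+1}(x)$ are
independent and Binomial$(N-R_{n+1}(x),\pi_n(x))$, where
\[
  \pi_n=1-(1-p)^{(2d+1)\lambda_n},\qquad
  \frac{\lambda_n}{N}-\frac{\lambda_n^2}{2N^2}\le\pi_n\le\frac{\lambda_n}{N}.
\]
Write their conditional means as $\lambda_n-a_n$. Their conditional variances
are then $v_n=(\lambda_n-a_n)(1-\pi_n)$, and
\begin{equation}\label{eq:av}
  0\le a_n-\frac{\lambda_nR_{n+1}}{N}\le\frac{\lambda_n^2}{2N},
  \qquad
  0\le\lambda_n-v_n\le a_n+\frac{\lambda_n^2}{N}.
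\end{equation}
Thus
\begin{equation}\label{eq:step}
  I_{n+1}=PI_n-a_n+\xi_{n+1},
\end{equation}
where, given $\cG_n$, the $\xi_{n+1}(x)$ are independent and centered, with
variances $v_n(x)$. Put $A_n=\sum_{i<n}a_i$ and $W_n=\sum_{i=1}^n\xi_i$.
Summing \eqref{eq:step} gives
\begin{equation}\label{eq:summed}
  I_n=\mu^N+(P-1)R_n-A_n+W_n .
\end{equation}

\begin{lemma}\label{lemma:moments}
For every bounded $f:\zz{Z}^d\to\zz{C}$,
\begin{gather}
  E\max_n|\ip{W_n,f}|^2\le Ck^2\|f\|_\infty^2,\qquad
  E\max_n(\|I_n\|_1+\|A_n\|_1)^2\le Ck^2,\label{eq:mass}\\
  \sum_{n\le kT}E\|I_n\|_2^2\le Ck^2\log k.\label{eq:diag}
\end{gather}
Moreover, the processes $X^N$ satisfy \eqref{eq:contain}.
\end{lemma}

\begin{proof}
Since $a_n\ge0$, we have $E\|v_n\|_1\le E\|I_n\|_1\le\|\mu^N\|_1\le Ck$. Hence
the martingale $\ip{W_n,f}$ has second moment at most $Cnk\|f\|_\infty^2$, and
Doob's inequality gives the first bound in \eqref{eq:mass}. The second follows
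because $\|I_n\|_1+\|A_n\|_1=\|\mu^N\|_1+\ip{W_n,1}$ by \eqref{eq:summed}.

Iterating \eqref{eq:step} and dropping the terms $a_i$, we get
\[
  0\le I_n\le P^n\mu^N+\sum_{i=1}^nP^{n-i}\xi_i .
\]
The return probabilities of the walk satisfy
$\|P^j\delta_0\|_2^2=P^{2j}\delta_0(0)\le C/(j+1)$, as $d\ge2$. The variables
$\xi_i(x)$ are centered and orthogonal, so
\[
  E\|I_n\|_2^2\le\frac{Ck^2}{n+1}+\sum_{i=1}^n\frac{Ck}{n-i+1}.
\]
Summing over $n$ proves \eqref{eq:diag}.

Finally, choose $\chi\in\cD$ with values in $[0,1]$, equal to $0$ for
$|x|\le1/2$ and to $1$ for $|x|\ge1$. Let $f(x)=\chi(x/(r\sqrt k))$, so that
$|(P-1)f|\le C/(r^2k)$. By \eqref{eq:summed},
\[
  0\le\ip{I_n,f}\le\ip{\mu^N,f}+\frac{C}{r^2k}\|R_n\|_1+\ip{W_n,f}.
\]
The right side is a nonnegative submartingale. By the maximal inequality, the
probability in \eqref{eq:contain} is at most
$\delta^{-1}(X^N_0\{|x|\ge r/2\}+Cr^{-2})$. This tends to $0$ uniformly in
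$N$, since the measures $X_0^N$ converge.
\end{proof}

\subsection{Compactness in $L^2$}
Define the rescaled occupation density by
\[
  \ell^N_t(x)=k^{d/2-2}R_{[kt]}([\sqrt k\,x]),\qquad x\in\zz{R}^d,
\]
with integer parts taken coordinatewise. Functions in $\cD$ are bounded and
Lipschitz, so \eqref{eq:mass} implies
\begin{equation}\label{eq:occupation}
  \int\psi\,\ell^N_t\,dx=\int_0^t\ip{X^N_s,\psi}\,ds+o_P(1),\qquad\psi\in\cD.
\end{equation}

\begin{prop}\label{prop:L2}
There are random variables $V_N\ge0$ with $EV_N\le C$ such that
\begin{equation}\label{eq:shift}
  \sup_t\|\ell^N_t(\cdot+h)-\ell^N_t\|_2^2\le CV_N\,(|h|+k^{-1/2})^{1/2}
  \quad\text{for all }h\in\zz{R}^d.
\end{equation}
The sequence $\ell^N$ is $C$-tight in $D([0,\infty);L^2(\zz{R}^d))$.
\end{prop}

\begin{proof}
For $u\in\Lambda:=[-\pi\sqrt k,\pi\sqrt k]^d$, let
$e_u(x)=e^{iu\cdot x/\sqrt k}$ and $\hat R_n(u)=\ip{R_n,e_u}$. The function
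$e_u$ is an eigenfunction of $1-P$, with eigenvalue
$\sigma^2\sum_j(1-\cos(u_j/\sqrt k))\ge c|u|^2/k$. Pairing \eqref{eq:summed}
with $e_u$ therefore gives
\[
  \frac{c|u|^2}{k}\,|\hat R_n(u)|\le
  \|\mu^N\|_1+\|I_n\|_1+\|A_n\|_1+|\ip{W_n,e_u}| .
\]
We also have the trivial bound $|\hat R_n(u)|\le\sum_{i<n}\|I_i\|_1$. Using
\eqref{eq:mass} in both, we obtain
\[
  E\max_n|\hat R_n(u)|^2\le Ck^4(1+|u|)^{-4}.
\]
Because $d\le3$, it follows that
\[
  V_N:=k^{-4}\int_\Lambda|u|^{1/2}\max_n|\hat R_n(u)|^2\,du
\]
has bounded expectation. For $z\in\zz{Z}^d$, Parseval's identity and the bound
$|e^{is}-1|^2\le4|s|^{1/2}$ yield
\[
  k^{d/2-4}\|R_n(\cdot+z)-R_n\|_2^2
  =\frac{k^{-4}}{(2\pi)^d}\int_\Lambda|e_u(z)-1|^2\,|\hat R_n(u)|^2\,du
  \le CV_N\,(|z|/\sqrt k)^{1/2}.
\]
Now $\|\ell^N_t(\cdot+h)-\ell^N_t\|_2^2$ is the average of the left side, with
$n=[kt]$ and $z=[y+\sqrt k\,h]$, over $y\in[0,1)^d$. These $z$ satisfy
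$|z|\le\sqrt k\,|h|+\sqrt d$, which proves \eqref{eq:shift}.

The measure-valued processes $\ell^N_t(x)\,dx$ are $C$-tight by Jakubowski's
criterion. Indeed, they inherit \eqref{eq:contain} from $X^N$, and
\[
  \|\ell^N_t-\ell^N_s\|_1\le(|t-s|+k^{-1})\max_n\|I_n\|_1/k,\qquad s,t\le T.
\]
Let $\rho_\varepsilon$ be a continuous, even probability density supported in
$\{|x|\le\varepsilon\}$. The map $\nu\mapsto\rho_\varepsilon*\nu$ is continuous
from $M_F$ to $L^2$, since $\|\rho_\varepsilon*(\nu-\nu')\|_2^2$ is the
integral of the bounded continuous function
$(\rho_\varepsilon*\rho_\varepsilon)(x-y)$ against
$(\nu-\nu')\otimes(\nu-\nu')$. So for each $\varepsilon$ the $L^2$-valued
processes $\rho_\varepsilon*\ell^N$ are $C$-tight. By \eqref{eq:shift},
\[
  \limsup_{N\to\infty}E\sup_t\|\rho_\varepsilon*\ell^N_t-\ell^N_t\|_2^2
  \le C\varepsilon^{1/2}.
\]
As $\varepsilon$ and $T$ are arbitrary, the laws of the $\ell^N$ are totally
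bounded in the Prokhorov metric, hence tight, and the largest jump of $\ell^N$
on $[0,T]$ tends to $0$ in probability.
\end{proof}

\subsection{The killing term}
The next result is the lattice form of \eqref{eq:square}.

\begin{prop}\label{prop:kill}
For every $\psi\in\cD$,
\[
  k^{-1}\ip{A_{[kt]},\psi_k}=\frac{\gamma}{2}\int\psi\,(\ell^N_t)^2\,dx+o_P(1).
\]
\end{prop}

\begin{proof}
Write $f=\psi_k$. Since $R_{i+1}=R_i+I_i$,
\[
  R_{i+1}\,PR_{i+1}-R_i\,PR_i=R_{i+1}\lambda_i+I_i\,PR_{i+1}-I_i\lambda_i .
\]
When paired with $f$, the first two terms on the right are nearly equal,
because
\[
  \ip{I_i\,PR_{i+1},f}=\ip{R_{i+1},P(fI_i)}
  \quad\text{and}\quad
  |P(fI_i)-f\lambda_i|\le Ck^{-1/2}\lambda_i .
\]
Sum over $i<n$, divide by $2N$, and use \eqref{eq:av} together with
$\|\lambda_i\|_2\le\|I_i\|_2$. The result is
\[
  \Big|\ip{A_n,f}-\frac{1}{2N}\ip{R_n\,PR_n,f}\Big|
  \le\frac{C}{\sqrt k}\|A_n\|_1+\frac CN\sum_{i<n}\|I_i\|_2^2 .
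\]
By Lemma~\ref{lemma:moments} and $N\ge k^{3/2}$, the maximum over $n$ of the
right side has expectation $O(k^{1/2}\log k)=o(k)$. Next, for $n=[kt]$,
\[
  \frac{\ip{R_n\,PR_n,f}}{2Nk}
  =\frac{\gamma_N}{2(2d+1)}\sum_{|e|\le1}\int
    \psi\Big(\frac{[\sqrt k\,x]}{\sqrt k}\Big)\,
    \ell^N_t(x)\,\ell^N_t\Big(x+\frac{e}{\sqrt k}\Big)\,dx .
\]
By Proposition~\ref{prop:L2}, the variables $\sup_t\|\ell^N_t\|_2$ are tight
and $\|\ell^N_t(\cdot+e/\sqrt k)-\ell^N_t\|_2=o_P(1)$. The Cauchy-Schwarz
inequality and the uniform continuity of $\psi$ complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:SIR}}\label{sec:proof}

\subsection{Strategy}
We pass to the limit in \eqref{eq:summed}, keeping the killing term in the
form of a square. We then use \eqref{eq:square} to recognize the martingale
problem of Definition~\ref{dfn:killed}, which has only one solution. The
compact support of $\mu$ and condition \eqref{eq:sugitani} enter only after
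the limit has been taken.

\subsection{Tightness and limit points}

\begin{prop}\label{prop:limit}
The sequence $(X^N,Z^N,\ell^N)$ is $C$-tight. For any limit point
$(X,Z,\ell)$, the process $Z$ has law $\zz{P}_\mu$, and almost surely
$X_0=\mu$, $X_t\le Z_t$ and $\ell_t(x)\,dx=\int_0^tX_s\,ds$ for all $t$.
Furthermore, for each $\psi\in\cD$,
\begin{equation}\label{eq:limitMP}
  \ip{X_t,\psi}-\ip{\mu,\psi}-\frac{\sigma^2}{2}\int_0^t\ip{X_s,\Delta\psi}\,ds
  +\frac\gamma2\int\psi\,\ell_t^2\,dx
\end{equation}
is a continuous martingale with quadratic variation
$\int_0^t\ip{X_s,\psi^2}\,ds$.
\end{prop}

\begin{proof}
Fix $\psi\in\cD$ and let $M^N_t=k^{-1}\ip{W_{[kt]},\psi_k}$. By Taylor's
theorem, $k(P-1)\psi_k-\frac{\sigma^2}{2}(\Delta\psi)_k\to0$ uniformly. Hence
\eqref{eq:summed}, \eqref{eq:mass} and Proposition~\ref{prop:kill} give
\begin{equation}\label{eq:approxMP}
  \ip{X^N_t,\psi}=\ip{\mu,\psi}
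  +\frac{\sigma^2}{2}\int_0^t\ip{X^N_s,\Delta\psi}\,ds
  -\frac\gamma2\int\psi\,(\ell^N_t)^2\,dx+M^N_t+o_P(1).
\end{equation}
The predictable quadratic variation of the martingale $M^N$ is
\begin{equation}\label{eq:bracket}
  \ip{M^N}_t=k^{-2}\sum_{i<[kt]}\ip{v_i,\psi_k^2}
  =\int_0^t\ip{X^N_s,\psi^2}\,ds+o_P(1).
\end{equation}
Indeed, by \eqref{eq:av} and Lemma~\ref{lemma:moments}, replacing $v_i$ by
$PI_i$ causes an error of mean $O(k^{-1}+N^{-1}\log k)$, and
$P(\psi_k^2)-\psi_k^2\to0$ uniformly.

Given $\cG_i$, the variable $\ip{\xi_{i+1},\psi_k}$ is a sum of independent
centered terms, one for each susceptible individual. The terms are bounded by
$\|\psi\|_\infty$ and have total variance at most $C\|I_i\|_1$. The
conditional fourth moment is therefore at most $C(\|I_i\|_1+\|I_i\|_1^2)$, and
by \eqref{eq:mass},
\[
  E\sum_{t\le T}|M^N_t-M^N_{t-}|^4\le C/k,\qquad E\ip{M^N}_T^2\le C .
\]
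Two standard facts now apply. First, $E\sup_t|M^N_t|^4$ is at most a constant
times the sum of these two expectations (\cite{Burkholder73}, Theorem 21.1),
and so is bounded. Second, square-integrable martingales null at $0$ are
$C$-tight if their predictable quadratic variations are $C$-tight and their
largest jumps tend to $0$ in probability (\cite{JS03}, VI.4.13 and VI.3.26).
The time integrals in \eqref{eq:approxMP} and \eqref{eq:bracket} are $C$-tight
by \eqref{eq:mass}, so $M^N$ is $C$-tight. The remaining integral in
\eqref{eq:approxMP} is $C$-tight by Proposition~\ref{prop:L2}. Thus
$\ip{X^N,\psi}$ is $C$-tight, and Jakubowski's criterion shows that $X^N$ is
too.

Suppose that $(X^N,\ell^N)\Rightarrow(X,\ell)$ along a subsequence. Then
$\ell_t$ is the density of $\int_0^tX_s\,ds$, by \eqref{eq:occupation}. The map
$g\mapsto\int\psi g^2\,dx$ is continuous on $L^2$. So by \eqref{eq:approxMP}
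and \eqref{eq:bracket}, $M^N$ and $\ip{M^N}$ converge, jointly with
$(X^N,\ell^N)$, to \eqref{eq:limitMP} and $\int_0^t\ip{X_s,\psi^2}\,ds$. For
each $t$, the moment bounds above make $M^N_t$ and $(M^N_t)^2-\ip{M^N}_t$
uniformly integrable in $N$. The martingale property of both processes
therefore passes to the limit, in the filtration generated by $(X,\ell)$,
which is that of $X$.

The envelope $B_n$ satisfies \eqref{eq:step} with $a_n=0$ and
$v_n=(1-p)PB_n$. The proof of Lemma~\ref{lemma:moments} and the argument just
given apply to it, with no killing term. Hence $Z^N$ is $C$-tight and its limit
points solve the martingale problem \eqref{eq:sbm}. Finally, the inequality
$X^N_t\le Z^N_t$ is preserved in the limit.
\end{proof}

\subsection{Identification of the limit}

\begin{lemma}\label{lemma:chain}
Every limit point $X$ is a Dawson-Watanabe process with killing rate
$\gamma L$.
\end{lemma}

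\begin{proof}
Let $(X,Z,\ell)$ be as in Proposition~\ref{prop:limit}, and let $\bar L$ be the
local time density of $Z$. By the results quoted in \S\ref{ssec:dw}, $\bar L$
is almost surely jointly continuous, and bounded on $[0,T]\times\zz{R}^d$.
Since $X\le Z$, definition \eqref{eq:L} gives
\[
  0\le L_t(x)-L_s(x)\le\bar L_t(x)-\bar L_s(x)
  \quad\text{for all $s\le t$ and all }x .
\]
Thus $L$ is bounded on $[0,T]\times\zz{R}^d$, and for \emph{every} $x$ the
function $t\mapsto L_t(x)$ is continuous, nondecreasing and null at $0$.

By Lebesgue's differentiation theorem, $L_t=\ell_t$ almost everywhere, for
each $t$. Consequently the measures $X_s(dx)\,ds$ and $d_sL_s(x)\,dx$ agree on
all rectangles in $[0,\infty)\times\zz{R}^d$, and so they are equal. It follows
that
\[
  \int_0^t\ip{X_s,L_s\psi}\,ds
  =\int\psi(x)\int_0^tL_s(x)\,d_sL_s(x)\,dx
  =\frac12\int\psi\,\ell_t^2\,dx .
\]
So the martingale \eqref{eq:limitMP} is the process $M_t(\psi)$ of
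Definition~\ref{dfn:killed}.
\end{proof}

It remains to prove uniqueness, which is an application of the change of
measure of \cite{Dawson78}; compare \cite{LPZ14}, Theorem 2.2. Stochastic
integrals are taken against the orthogonal martingale measures (\cite{Walsh86})
that extend $M$ and $M^0$. On the canonical path space, put
\[
  H_t=\gamma^2\int_0^t\ip{X_s,L_s^2}\,ds .
\]

\begin{lemma}\label{lemma:unique}
Let $\mu$ have compact support and satisfy \eqref{eq:sugitani}, and let
$\zz{Q}$ be the law of a Dawson-Watanabe process with killing rate $\gamma L$
started at $\mu$. Then, on events determined by time $t$,
\[
  \frac{d\zz{Q}}{d\zz{P}_\mu}=\cE_t:=
  \exp\Big\{-\gamma\int_0^t\!\!\int L_s(x)\,M^0(ds,dx)-\frac12H_t\Big\}.
\]
In particular, $\zz{Q}$ is unique, and $\zz{Q}$-almost surely $L$ is a jointly
continuous occupation density.
\end{lemma}

\begin{proof}
Under both $\zz{Q}$ and $\zz{P}_\mu$, the process $H$ is finite and continuous.
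Hence the stopping times $\tau=\tau_m=m\wedge\inf\{t:H_t\ge m\}$ increase to
infinity. Since $H_\tau\le m$, the variable
\[
  U=\exp\Big\{\gamma\int_0^\tau\!\!\int L_s(x)\,M(ds,dx)-\frac12H_\tau\Big\}
\]
has mean one under $\zz{Q}$. By Girsanov's theorem, under $U\,d\zz{Q}$ each
process
\[
  M^0_{t\wedge\tau}(\psi)=M_{t\wedge\tau}(\psi)
      -\gamma\int_0^{t\wedge\tau}\ip{X_s,L_s\psi}\,ds
\]
is a local martingale with quadratic variation
$\int_0^{t\wedge\tau}\ip{X_s,\psi^2}\,ds$. If the path is continued after
$\tau$ by a super-Brownian motion started at $X_\tau$, it solves
\eqref{eq:sbm} for all time. Therefore $U\,d\zz{Q}=d\zz{P}_\mu$ on the
$\sigma$-field of the path stopped at $\tau$.

Substituting $M(ds,dx)=M^0(ds,dx)+\gamma L_s(x)X_s(dx)\,ds$ shows that
$1/U=\cE_\tau$. So for any event $\Gamma$ determined by time $t$,
\[
  \zz{Q}(\Gamma\cap\{\tau_m>t\})
  =\int_{\Gamma\cap\{\tau_m>t\}}\cE_t\,d\zz{P}_\mu .
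\]
Letting $m\to\infty$ gives the formula. The last assertion follows from
absolute continuity and Sugitani's Theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SIR}]
The sequence $X^N$ is tight by Proposition~\ref{prop:limit}. By
Lemma~\ref{lemma:chain}, each limit point is a Dawson-Watanabe process with
killing rate $\gamma L$, where $\gamma=0$ in case (i) and $\gamma=1$ in case
(ii). By Lemma~\ref{lemma:unique}, all limit points have the same law.
\end{proof}

\begin{remark}
When $\gamma=0$, \eqref{eq:limitMP} is already the martingale problem
\eqref{eq:sbm}. Assertion (i) therefore holds for every finite measure $\mu$.
\end{remark}

\begin{thebibliography}{99}

\bibitem[{Adler(1993)}]{Adler93}
Adler, R.~J. (1993), ``Superprocess local and intersection local times and
their corresponding particle pictures,'' in \textit{Seminar on Stochastic
Processes, 1992}, Boston: Birkh\"auser, pp. 1--42.

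\bibitem[{Aldous(1997)}]{Aldous97}
Aldous, D. (1997), ``Brownian excursions, critical random graphs and the
multiplicative coalescent,'' \textit{Ann. Probab.}, 25, 812--854.

\bibitem[{Bousquet-M\'elou and Janson(2006)}]{BMJ06}
Bousquet-M\'elou, M. and Janson, S. (2006), ``The density of the ISE and local
limit laws for embedded trees,'' \textit{Ann. Appl. Probab.}, 16, 1597--1632.

\bibitem[{Burkholder(1973)}]{Burkholder73}
Burkholder, D.~L. (1973), ``Distribution function inequalities for
martingales,'' \textit{Ann. Probab.}, 1, 19--42.

\bibitem[{Dawson(1978)}]{Dawson78}
Dawson, D.~A. (1978), ``Geostochastic calculus,'' \textit{Canad. J. Statist.},
6, 143--168.

\bibitem[{Durrett and Perkins(1999)}]{DP99}
Durrett, R. and Perkins, E.~A. (1999), ``Rescaled contact processes converge to
super-Brownian motion in two or more dimensions,'' \textit{Probab. Theory
Related Fields}, 114, 309--399.

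\bibitem[{Geman and Horowitz(1980)}]{GH80}
Geman, D. and Horowitz, J. (1980), ``Occupation densities,'' \textit{Ann.
Probab.}, 8, 1--67.

\bibitem[{Hong(2021)}]{Hong21}
Hong, J. (2021), ``An upper bound for $p_c$ in range-$R$ bond percolation in
two and three dimensions,'' arXiv:2107.14173.

\bibitem[{Hong(2023)}]{Hong23}
Hong, J. (2023), ``Rescaled SIR epidemic processes converge to super-Brownian
motion in four or more dimensions,'' arXiv:2309.08926.

\bibitem[{Iscoe(1988)}]{Iscoe88}
Iscoe, I. (1988), ``On the supports of measure-valued critical branching
Brownian motion,'' \textit{Ann. Probab.}, 16, 200--221.

\bibitem[{Jacod and Shiryaev(2003)}]{JS03}
Jacod, J. and Shiryaev, A.~N. (2003), \textit{Limit Theorems for Stochastic
Processes}, Berlin: Springer, 2nd ed.

\bibitem[{Lalley(2009)}]{Lalley09}
Lalley, S.~P. (2009), ``Spatial epidemics: critical behavior in one
dimension,'' \textit{Probab. Theory Related Fields}, 144, 429--469.

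\bibitem[{Lalley, Perkins and Zheng(2014)}]{LPZ14}
Lalley, S.~P., Perkins, E.~A. and Zheng, X. (2014), ``A phase transition for
measure-valued SIR epidemic processes,'' \textit{Ann. Probab.}, 42, 237--310.

\bibitem[{Lalley and Zheng(2010)}]{LZ10}
Lalley, S.~P. and Zheng, X. (2010), ``Spatial epidemics and local times for
critical branching random walks in dimensions 2 and 3,'' \textit{Probab. Theory
Related Fields}, 148, 527--566; arXiv:0901.0246.

\bibitem[{Martin-L\"of(1998)}]{ML98}
Martin-L\"of, A. (1998), ``The final size of a nearly critical epidemic, and
the first passage time of a Wiener process to a parabolic barrier,'' \textit{J.
Appl. Probab.}, 35, 671--682.

\bibitem[{Mueller and Tribe(1995)}]{MT95}
Mueller, C. and Tribe, R. (1995), ``Stochastic p.d.e.'s arising from the long
range contact and long range voter processes,'' \textit{Probab. Theory Related
Fields}, 102, 519--545.

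\bibitem[{Mueller and Tribe(2011)}]{MT11}
Mueller, C. and Tribe, R. (2011), ``A phase diagram for a stochastic reaction
diffusion system,'' \textit{Probab. Theory Related Fields}, 149, 561--637.

\bibitem[{Perkins(2002)}]{Perkins02}
Perkins, E.~A. (2002), ``Dawson-Watanabe superprocesses and measure-valued
diffusions,'' in \textit{Lectures on Probability Theory and Statistics
(Saint-Flour, 1999)}, Berlin: Springer, vol. 1781 of \textit{Lecture Notes in
Math.}, pp. 125--324.

\bibitem[{Sugitani(1989)}]{Sugitani89}
Sugitani, S. (1989), ``Some properties for the measure-valued branching
diffusion processes,'' \textit{J. Math. Soc. Japan}, 41, 437--462.

\bibitem[{Walsh(1986)}]{Walsh86}
Walsh, J.~B. (1986), ``An introduction to stochastic partial differential
equations,'' in \textit{\'Ecole d'\'et\'e de probabilit\'es de Saint-Flour,
XIV---1984}, Berlin: Springer, vol. 1180 of \textit{Lecture Notes in Math.},
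pp. 265--439.

\end{thebibliography}

\end{document}
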